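\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remarks}[definition]{Remarks}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\title[Converse Dilation Theorems]{Converses to the Dilation Theorems of Sz.-Nagy and Akcoglu--Sucheston}
\author{Claude}
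\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the two classical dilation theorems characterize the spaces on which they hold. If every contraction on $\ell^p(X)$ dilates to an invertible isometry on some super-reflexive space, then $p=2$ and $X$ is isomorphic to a Hilbert space. If $X$ is a Banach lattice and every positive contraction on $\ell^p(X)$ has a positive dilation to a super-reflexive lattice, then $X$ is lattice isomorphic to an $L^p$-space. For ultra-stable classes of reflexive spaces we obtain isometric conclusions. We also solve a problem of Fackler and Gl\"uck on $L^p(L^q)$ and a problem of Fackler on positive contraction semigroups.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{dilation} of an operator $T$ on a Banach space $X$ is a representation
\begin{equation}\label{eq:dilation}
	T^n=QU^nJ \qquad (n\in\bbN_0),
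\end{equation}
where $U$ is an invertible isometry on a Banach space $Y$ and $J\colon X\to Y$ and $Q\colon Y\to X$ are contractions. Every contraction has a dilation to $\ell^1(\bbZ;X)$, so the notion is of interest only when $Y$ has good geometry. Two theorems provide such a space. By Sz.-Nagy's theorem \cite{SzN}, contractions on Hilbert spaces dilate to Hilbert spaces. By the theorem of Akcoglu and Sucheston \cite{AS}, positive contractions on $L^p$-spaces dilate to $L^p$-spaces. These results underlie von Neumann's inequality, Akcoglu's ergodic theorem and the $H^\infty$-calculus of positive contraction semigroups.

Fackler and Gl\"uck \cite{FG} derived both theorems from one principle. It applies to every class of reflexive spaces that is stable under ultraproducts and finite $\ell^p$-powers, and it dilates all operators in the weakly closed convex hull of the invertible isometries. This leads to the question on which other spaces \emph{all} contractions, or all positive contractions, can be dilated. The first candidate proposed in \cite{FG} is $L^p(L^q)$.

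\subsection*{Converse dilation theorems}

We prove that there are no other such spaces in this framework. More precisely, we obtain the following results.
\begin{enumerate}
	\item[(i)] If all contractions on $\ell^p(X)$ dilate to super-reflexive spaces, then $p=2$ and $X$ is isomorphic to a Hilbert space (Theorem~\ref{thm:hilbert}). Positive dilations of positive contractions single out the $L^p$-spaces in the same way (Theorem~\ref{thm:lattice}). The dilation space may depend on the operator, and $J$ and $Q$ need only be bounded.
	\item[(ii)] An ultra-stable class of reflexive spaces in which all contractions dilate consists of Hilbert spaces. There is again an analogue for lattices (Theorem~\ref{thm:classes}).
	\item[(iii)] For $p\neq q$, some positive contraction on $L^p(L^q)$ dilates to no super-reflexive space. We also determine the weakly closed convex hull of the positive invertible isometries of this space (Theorem~\ref{thm:mixed}). This answers both parts of \cite[Open Problem~7.6]{FG}, as well as \cite[Problem~7]{Fac}.
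\end{enumerate}

\subsection*{Dilations and negative powers}

The source of (i) is that a dilation also provides the operators $QU^{-n}J$, about which \eqref{eq:dilation} says nothing. If $Y$ is super-reflexive, some of them must partly reverse any long orbit along which $T$ loses little norm. We turn the failure of cotype~$2$, or of an upper or lower $p$-estimate, into a family of long orbits that no uniformly bounded operators can reverse.

\subsection*{Outline of the paper}

Section~\ref{sec:main} contains the main results and Section~\ref{sec:construction} the construction behind (i). We apply it to Banach spaces in Section~\ref{sec:hilbert} and to lattices in Section~\ref{sec:lattice}. Section~\ref{sec:classes} treats ultra-stable classes and Section~\ref{sec:mixed} treats $L^p(L^q)$. In Section~\ref{sec:norm} we show that the dilation property in (i) holds for some non-Euclidean renormings of Hilbert space and fails for others. Section~\ref{sec:outlook} lists what remains open. The appendix records the form in which we use super-reflexivity.

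\subsection*{Related literature}

Earlier obstructions concern dilation spaces of a prescribed form. Peller \cite{Pel} showed that, for $p\ne2$, some contractions on $L^p$ have no dilation to an $L^p$-space. Junge and Le Merdy \cite{JL} proved a counterpart for completely positive contractions on non-commutative $L^p$-spaces. For $L^p(L^q)$, the survey \cite{Fac} points to a weak counterexample of Guerre and Raynaud \cite{GR}. Dilations to UMD spaces are tied to the $H^\infty$-calculus; see \cite{AL,AFL}.

Foia\c{s} \cite{Foi} proved that von Neumann's inequality characterizes complex Hilbert spaces. Closest to our results is a theorem of Jana, Pal and Roy \cite{JPR}, who characterize Hilbert spaces by the existence of isometric dilations to spaces of the special form $X\oplus_2L$. We impose no such decomposition. Sources of individual ideas are given where they are used.

\subsection*{Preliminaries}

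The scalar field $\bbK$ is real or complex and dual pairings are bilinear. Throughout, $p\in(1,\infty)$ and $p'$ is the conjugate exponent. In a finite probability space $\Omega$ all points have positive mass. Thus $L^p(\Omega;\ell^p_m(X))$ is isometric to $\ell^p_{m|\Omega|}(X)$, and lattice isometric if $X$ is a lattice. We write $\|\cdot\|_r$ for $L^r$-norms over probability spaces and $\|\cdot\|_{\ell^r}$ for sequence norms.

Super-reflexivity passes from a space $Y$ to $Y^*$, to $\ell^2(Y)$ and to all Banach spaces that embed into $Y$; see \cite[Chapter~11]{Pis16}. A Banach lattice satisfies an \emph{upper $r$-estimate} if $\|\sum x_i\|\le C(\sum\|x_i\|^r)^{1/r}$ for some $C$ and all finite disjoint families. \emph{Lower $r$-estimates} are defined by the opposite inequality. An upper $r$-estimate for $X$ is equivalent to a lower $r'$-estimate for $X^*$ \cite[Proposition~1.f.5]{LT}.

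\section{The framework and main results}\label{sec:main}

\subsection*{The framework}

We use the following weaker notion of dilation, taken from \cite{AL}.

\begin{definition}
A \emph{loose dilation} of $T$ to $Y$ is a representation \eqref{eq:dilation} in which $J$ and $Q$ are bounded and $U$ is invertible with $\sup_{n\in\bbZ}\|U^n\|<\infty$. It is \emph{positive} if $X$ and $Y$ are Banach lattices and $J$, $Q$, $U$ and $U^{-1}$ are positive.
\end{definition}

As in \cite{FG}, a class $\calX$ of Banach spaces is \emph{ultra-stable} if it contains all ultraproducts of its members. A dilation \emph{in} $\calX$ is a dilation to a member of $\calX$.

\subsection*{The main results}

\begin{theorem}\label{thm:hilbert}
Let $X\neq\{0\}$ be a Banach space. If every contraction on $\ell^p(X)$ has a loose dilation to a super-reflexive space, then $p=2$ and $X$ is isomorphic to a Hilbert space.
\end{theorem}

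\begin{theorem}\label{thm:lattice}
Let $X$ be a Banach lattice.
\begin{enumerate}
	\item[(a)] If every positive contraction on $\ell^p(X)$ has a positive loose dilation to a super-reflexive Banach lattice, then $X$ is lattice isomorphic to an $L^p$-space.
	\item[(b)] If every positive contraction on $\ell^p(X)$ has a loose dilation to a super-reflexive Banach space, then $X$ satisfies an upper $r$-estimate for all $r\in(1,p)$ and a lower $r$-estimate for all $r>p$.
\end{enumerate}
\end{theorem}

Together with Sz.-Nagy's theorem, Theorem~\ref{thm:hilbert} shows that $X$ is isomorphic to a Hilbert space if and only if, for some equivalent norm on $X$, all contractions on $\ell^2(X)$ dilate to super-reflexive spaces. Theorem~\ref{thm:lattice}(a) characterizes the lattices isomorphic to $L^p$-spaces in the same manner. For classes of spaces the conclusions become isometric, and no $\ell^p$-sums are needed.

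\begin{theorem}\label{thm:classes}
Let $\calX$ be an ultra-stable class of reflexive Banach spaces.
\begin{enumerate}
	\item[(a)] If every contraction on every $X\in\calX$ has a dilation in $\calX$, then every $X\in\calX$ is a Hilbert space.
	\item[(b)] If $\calX$ consists of Banach lattices and every positive contraction on every $X\in\calX$ has a dilation in $\calX$, then every $X\in\calX$ of dimension at least three is lattice isometric to an $L^r$-space for some $r\in(1,\infty)$.
\end{enumerate}
\end{theorem}

If the class in (b) is also stable under finite $\ell^p$-powers, as in \cite{FG}, we may apply the result to $\ell^p_3(X)$. Then all members are $L^p$-spaces.

\begin{remarks}\label{rem:general}
(a) The hypotheses of Theorems~\ref{thm:hilbert} and~\ref{thm:lattice} are self-dual. Indeed, $QJ=\Id$ shows that $X$ is super-reflexive. Hence every (positive) contraction on $\ell^{p'}(X^*)$ is the adjoint of one on $\ell^p(X)$. Taking adjoints in \eqref{eq:dilation} transfers each hypothesis from $(X,p)$ to $(X^*,p')$.

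(b) Both theorems remain true for $L^p(\mu;X)$ in place of $\ell^p(X)$, provided that $L^p(\mu)$ is infinite dimensional. Disjoint sets of finite positive measure give contractions $j\colon\ell^p(X)\to L^p(\mu;X)$ and $P\colon L^p(\mu;X)\to\ell^p(X)$ with $Pj=\Id$, which are positive in the lattice case. Since $T^n=P(jTP)^nj$ for $n\ge0$, a (positive) loose dilation of $jTP$ yields one of $T$.
\end{remarks}

\section{Construction of contractions without dilation}\label{sec:construction}

All geometric information about $X$ enters through the following finite object.

\begin{definition}\label{def:system}
Let $\eta\in(0,1]$. An \emph{$\eta$-system} for $(X,p)$ consists of a space $E=\ell^p_m(X)$, a finite probability space $\Delta$, an operator $D\colon E\to L^p(\Delta)$ and vectors $v_1,\dots,v_K\in E$ such that
\begin{enumerate}
	\item[(a)] $\|Dz\|_p\le\|z\|$ and $\|Dz\|_1\le\eta\|z\|$ for all $z\in E$;
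	\item[(b)] the functions $h_k:=Dv_k$ are non-negative and $\sum_kh_k^p=\one$;
	\item[(c)] $\sum_k\|v_k\|^p\le(1+\eta)^p$.
\end{enumerate}
The system is \emph{disjoint} if all $h_k$ are indicator functions. It is \emph{positive} if $X$ is a Banach lattice and $D$ and all $v_k$ are positive.
\end{definition}

\begin{theorem}\label{thm:construction}
Let $X$ be a Banach space.
\begin{enumerate}
	\item[(a)] If $(X,p)$ has a disjoint $\eta$-system for every $\eta$, then some contraction $T$ on $\ell^p(X)$ has no loose dilation to a super-reflexive space. If the systems are also positive, then $T$ can be chosen positive.
	\item[(b)] If $(X,p)$ has a positive $\eta$-system for every $\eta$, then some positive contraction on $\ell^p(X)$ has no positive loose dilation to a super-reflexive lattice.
\end{enumerate}
\end{theorem}

\subsection*{Main ideas}

The operator $D$ leads from vectors to scalar functions. It loses almost no norm on the family $(v_k)$, and its values are small in $L^1$. To return from a function $b$ to vectors, we use independent samples of $b$ as coefficients of the $v_k$. This second operator may have a large norm. However, it is almost contractive on functions with small support, because two samples are then rarely non-zero at the same time.

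We alternate between the two operators, using a new system at each stage. The systems are chosen from the last stage to the first, so that each output is sufficiently concentrated for all later stages. The same smallness in $L^1$ prevents any operator of moderate norm from running the process backwards.

The estimate for the sampling operator is an elementary relative of Rosenthal's inequality \cite{Ros}.

\begin{lemma}\label{lem:sampling}
Given an $\eta$-system, put $\delta:=\eta K^{-p}$ and $M:=2K/\delta$. For a finite probability space $\Lambda$ define
\[
	A\colon L^p(\Lambda)\to L^p(\Lambda^K;E),\qquad (Ab)(\omega)=\sum_{k=1}^Kb(\omega_k)v_k .
\]
Then, for all $b\in L^p(\Lambda)$,
\begin{align}
	\|Ab\|&\le 2K\|b\|_\infty, \label{eq:A1}\\
	\|Ab\|&\le(1+\eta)^2\|b\|_p \qquad\text{if } \bbP(b\neq0)\le\delta, \label{eq:A2}\\
	\|Ab\|&\le(1+\eta)^2\|b\|_p+M\|b\|_1. \label{eq:A3}
\end{align}
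\end{lemma}

\begin{proof}
Since $\|v_k\|\le2$, we have \eqref{eq:A1}. Let $\nu_k(\omega)$ be the number of indices $l\neq k$ with $b(\omega_l)\ne0$. H\"older's inequality, applied to the non-zero terms, gives
\[
	\|(Ab)(\omega)\|^p\le\sum_k(1+\nu_k(\omega))^{p-1}|b(\omega_k)|^p\|v_k\|^p .
\]
The variable $\nu_k$ is independent of $\omega_k$. If $\bbP(b\ne0)\le\delta$, then $\bbP(\nu_k\ne0)\le K\delta$, and so $\bbE(1+\nu_k)^{p-1}\le1+K^p\delta=1+\eta$. This proves \eqref{eq:A2}.

For general $b$, let $b'$ be the part of $b$ on the set $\{|b|>\|b\|_1/\delta\}$. This set has measure at most $\delta$. Applying \eqref{eq:A2} to $b'$ and \eqref{eq:A1} to $b-b'$ gives \eqref{eq:A3}.
\end{proof}

It is essential that $\delta$ and $M$ do not depend on $\Lambda$.

\subsection*{The proof of Theorem~\ref{thm:construction}}

\begin{proof}
\emph{Step 1: a chain of contractions.} Fix $n\ge2$. For $t=n,n-1,\dots,1$ choose an $\eta_t$-system of the assumed kind, where
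\[
	\eta_n:=\frac1n,\qquad \eta_t:=\frac{1}{n\max_{s>t}M_s}\quad(t<n).
\]
Here and below the index $t$ marks the data of the $t$-th system and its constants from Lemma~\ref{lem:sampling}. Note that $\eta_t\le1/n$. Next choose $N\in\bbN$ with $K_1\cdots K_n/N\le\min_t\delta_t$. Let $\Lambda_0:=\{1,\dots,N\}$ carry the uniform measure and put
\[
	\Lambda_t:=\Lambda_{t-1}^{K_t}\times\Delta_t,\qquad Z_t:=L^p(\Lambda_{t-1}^{K_t};E_t)\qquad(1\le t\le n).
\]
Let $A_t\colon L^p(\Lambda_{t-1})\to Z_t$ be the operator from Lemma~\ref{lem:sampling}. Define $B_t\colon Z_t\to L^p(\Lambda_t)$ by $(B_tz)(\omega,\cdot)=D_t(z(\omega))$. Then
\begin{equation}\label{eq:B}
	\|B_tz\|_p\le\|z\|,\qquad\|B_tz\|_1\le\eta_t\|z\| .
\end{equation}
By \eqref{eq:A3} we have $\|A_{t+1}B_t\|\le(1+\frac1n)^2+\frac1n\le(1+\frac1n)^3$. With $\gamma:=(1+\frac1n)^{-3}$, the operators
\[
	T_t:=\gamma A_{t+1}B_t\colon Z_t\to Z_{t+1}\qquad(1\le t<n)
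\]
are therefore contractions. If the systems are positive, so are $A_t$, $B_t$ and $T_t$.

\emph{Step 2: long orbits.} For $a\in\Lambda_0$ define functions $f_{t,a}$ on $\Lambda_t$ by $f_{0,a}:=\one_{\{a\}}$ and
\[
	f_{t,a}(\omega,i):=\Big(\sum_{k=1}^{K_t}f_{t-1,a}(\omega_k)^p\,h_{t,k}(i)^p\Big)^{1/p}.
\]
Induction and Definition~\ref{def:system}(b) give
\begin{equation}\label{eq:f}
	\sum_af_{t,a}^p=\one,\qquad \bbE f_{t,a}^p=\frac1N,\qquad\bbP(f_{t,a}\ne0)\le\frac{K_1\cdots K_t}{N}.
\end{equation}
The operator $S_t:=B_tA_t$ is given by $(S_tb)(\omega,i)=\sum_kb(\omega_k)h_{t,k}(i)$. So it is positive in all cases, and $S_tf_{t-1,a}\ge f_{t,a}$. Put
\[
	z_{s,a}:=N^{1/p}A_sf_{s-1,a}\in Z_s,\qquad z^*_{t,a}:=N^{1/p'}B_t^*f_{t,a}^{p-1}\in Z_t^* .
\]
By \eqref{eq:A2}, \eqref{eq:B}, \eqref{eq:f} and the choice of $N$ we have $\|z_{s,a}\|\le4$ and $\|z_{t,a}^*\|\le1$. For $s\le t$,
\begin{equation}\label{eq:forward}
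	\langle T_{t-1}\cdots T_sz_{s,a},z_{t,a}^*\rangle
	=\gamma^{t-s}N\langle S_t\cdots S_sf_{s-1,a},f_{t,a}^{p-1}\rangle\ge\gamma^n\ge e^{-3},
\end{equation}
where the empty product is the identity.

\emph{Step 3: the orbits cannot be reversed.} Let $s>t$ and let $R\colon Z_s\to Z_t$ be bounded. In case (b), assume also that $R$ is positive. We claim that
\begin{equation}\label{eq:backward}
	\Big|\frac1N\sum_a\langle Rz_{s,a},z^*_{t,a}\rangle\Big|\le\frac{\|R\|}{n}.
\end{equation}
Put $V:=B_tRA_s$. By \eqref{eq:A1}, \eqref{eq:B} and $2K_s\eta_t\le1/n$,
\begin{equation}\label{eq:V}
	|\langle Vb,c\rangle|\le\frac{\|R\|}{n}\|b\|_\infty\|c\|_\infty
\end{equation}
for all functions $b$ on $\Lambda_{s-1}$ and $c$ on $\Lambda_t$. The average in \eqref{eq:backward} equals $\sum_a\langle Vf_{s-1,a},f_{t,a}^{p-1}\rangle$.

If the systems are disjoint, then by induction each family $(f_{t,a})_a$ consists of the indicator functions of a partition. With independent random signs $\eps_a$, our sum equals
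\[
	\bbE\Big\langle V\sum_a\eps_af_{s-1,a},\sum_a\eps_af_{t,a}\Big\rangle .
\]
Both random functions have modulus one, so \eqref{eq:V} yields \eqref{eq:backward}.

In case (b) the operator $V$ is positive, so $\langle Vb,c\rangle=\sum_{\lambda,\lambda'}w(\lambda,\lambda')b(\lambda)c(\lambda')$ with $w\ge0$. By H\"older's inequality and \eqref{eq:f}, we have $\sum_af_{s-1,a}(\lambda)f_{t,a}(\lambda')^{p-1}\le1$. Our sum therefore lies between $0$ and $\langle V\one,\one\rangle$, and \eqref{eq:backward} follows again.

\emph{Step 4: the operator.} On $Z_1\oplus_p\dots\oplus_pZ_n$ consider the contraction
\[
	(z_1,\dots,z_n)\mapsto(0,T_1z_1,\dots,T_{n-1}z_{n-1}).
\]
Let $T$ be the $\ell^p$-sum of these contractions over all $n\geq 2$. Since every $Z_t$ is a finite $\ell^p$-power of $X$, we can regard $T$ as a contraction on $\ell^p(X)$. It is positive if the systems are.

Suppose that $T$ has a loose dilation to $Y$, which in case (b) is positive. Fix $n$, and let $\iota_t$ and $\pi_t$ be the inclusion of, and the projection onto, the space $Z_t$ in the $n$-th summand. Put
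\[
	y_{s,a}:=U^{-s}J\iota_sz_{s,a},\qquad y^*_{t,a}:=(\pi_tQU^t)^*z^*_{t,a},\qquad R_{ts}:=\pi_tQU^{t-s}J\iota_s .
\]
Their norms are bounded independently of $n$, $s$, $t$ and $a$, and
\[
	\langle y_{s,a},y_{t,a}^*\rangle=\langle R_{ts}z_{s,a},z_{t,a}^*\rangle .
\]
For $s\le t$ we have $R_{ts}=T_{t-1}\cdots T_s$, so the average of these numbers over $a$ is at least $e^{-3}$ by \eqref{eq:forward}. For $s>t$ it is $O(1/n)$ by \eqref{eq:backward}; in case (b) we use here that $R_{ts}$ is positive. Since $n$ is arbitrary, Lemma~\ref{lem:triangular} shows that $Y$ is not super-reflexive.
\end{proof}

\section{The converse of Sz.-Nagy's theorem}\label{sec:hilbert}

Disjoint systems arise from biorthogonal families.

\begin{lemma}\label{lem:biorthogonal}
Let $E=\ell^p_m(X)$. Suppose that $\theta_1,\dots,\theta_K\in E$ and $\zeta_1,\dots,\zeta_K\in E^*$ are biorthogonal, that $\|\theta_k\|\le1+\eta$, and that
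\begin{equation}\label{eq:biorthogonal}
	\Big\|\sum_kc_k\zeta_k\Big\|\le\min\big\{\|c\|_{\ell^{p'}},\ \eta K^{1/p'}\|c\|_{\ell^\infty}\big\}\qquad(c\in\bbK^K).
\end{equation}
Then $(X,p)$ has a disjoint $\eta$-system. It is positive if all $\theta_k$ and $\zeta_k$ are positive.
\end{lemma}

\begin{proof}
Give $\Delta=\{1,\dots,K\}$ the uniform measure. Put $Dz:=(K^{1/p}\langle z,\zeta_k\rangle)_k$ and $v_k:=K^{-1/p}\theta_k$. Then $Dv_k=\one_{\{k\}}$, and conditions (b) and (c) of Definition~\ref{def:system} hold. Since $D^*c=K^{-1/p'}\sum_kc_k\zeta_k$, condition (a) is the dual form of \eqref{eq:biorthogonal}.
\end{proof}

The difficulty is to achieve the constant $1$ in the first bound of \eqref{eq:biorthogonal} for an arbitrary norm. We do so by passing to an almost extremal block, as in James's non-distortion argument. Since the blocks are sums of independent copies, their covariance stays under control.

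\begin{proposition}\label{prop:disjoint}
Let $X\neq\{0\}$. Assume that $p>2$, or that $p=2$ and $X^*$ does not have cotype $2$. Then $(X,p)$ has a disjoint $\eta$-system for every $\eta\in(0,1]$.
\end{proposition}

\begin{proof}
Put $r:=p'\le2$. Choose non-zero vectors $x_1^*,\dots,x_d^*\in X^*$ and let $G:=\sum_ig_ix_i^*$ with independent real standard Gaussian variables $g_i$. If $p=2$, we choose the vectors such that
\begin{equation}\label{eq:gauss}
	\|G\|_2\le\frac\eta5\Big(\sum_i\|x_i^*\|^2\Big)^{1/2}.
\end{equation}
This is possible because Gaussian and Rademacher cotype agree \cite[Chapter~12]{DJT}. Let $\xi$ be the random vector $\pm\sqrt d\,x_i^*$, with the sign and the index chosen uniformly and independently. Over the reals, $\xi$ and $G$ have the same covariance, and $\|\xi\|_2^2=\sum_i\|x_i^*\|^2$.

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. They take values in a finite dimensional space, whose norm is equivalent to a Euclidean one. Hence, for some $C$ and all finitely supported scalar sequences $b$,
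\begin{equation}\label{eq:type}
	\Big\|\sum_jb_j\xi_j\Big\|_r\le C\|b\|_{\ell^2}\le C\|b\|_{\ell^r}.
\end{equation}
After multiplying all $x_i^*$ by a common factor, we may therefore assume that
\begin{equation}\label{eq:extremal}
	\sup\Big\{\Big\|\sum_jb_j\xi_j\Big\|_r:\ \|b\|_{\ell^r}\le1\Big\}=1 .
\end{equation}
In particular $\|\xi\|_r\le1$, so $\|G\|_2\le\eta/5$ if $p=2$.

Fix a finitely supported $b$ with $\|b\|_{\ell^r}\le1$ such that $\zeta:=\sum_jb_j\xi_j$ has norm $\|\zeta\|_r>(1+\eta)^{-1}$. We realize $\zeta$ on a finite probability space $\Omega$ and choose $\theta\in L^p(\Omega;X)$ with $\|\theta\|_p\le1+\eta$ and $\bbE\langle\theta,\zeta\rangle=1$. For $K\in\bbN$ let $E:=L^p(\Omega^K;X)$, $\theta_k(\omega):=\theta(\omega_k)$ and $\zeta_k(\omega):=\zeta(\omega_k)$. These families are biorthogonal because $\bbE\zeta=0$.

The sum $\sum_kc_k\zeta_k$ is a combination of independent copies of $\xi$ with coefficients $c_kb_j$. So \eqref{eq:extremal} gives the first bound in \eqref{eq:biorthogonal}. The $\zeta_k$ are independent and symmetric, so the contraction principle gives $\|\sum_kc_k\zeta_k\|_r\le2\|c\|_{\ell^\infty}\|\sum_k\zeta_k\|_r$. By Lemma~\ref{lem:biorthogonal} it remains to show that
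\[
	\limsup_{K\to\infty}K^{-1/r}\Big\|\sum_{k=1}^K\zeta_k\Big\|_r<\frac\eta2 .
\]
For $r<2$ the limit is zero by \eqref{eq:type}. Let $r=2$. If $b$ is real, then $\zeta$ has the covariance of $\|b\|_{\ell^2}G$. The finite dimensional central limit theorem, together with the boundedness of the fourth moments of the normalized sums, shows that the limit is $\|b\|_{\ell^2}\|G\|_2\le\eta/5$. If $b$ is complex, we apply this to its real and imaginary parts and get the bound $2\eta/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
By Remark~\ref{rem:general}(a), $X$ is super-reflexive and the hypothesis holds for both $(X,p)$ and $(X^*,p')$. Proposition~\ref{prop:disjoint} and Theorem~\ref{thm:construction}(a) give $p\le2$ and $p'\le2$, so $p=2$. They then show that $X^*$ and $X$ have cotype $2$.

A super-reflexive space does not contain the spaces $\ell^1_n$ uniformly, so it is $K$-convex by Pisier's theorem \cite{Pis82}. A $K$-convex space whose dual has cotype $2$ has type $2$ \cite[Chapter~13]{DJT}. Thus $X$ has type $2$ and cotype $2$, and by Kwapie\'n's theorem \cite{Kwa} it is isomorphic to a Hilbert space.
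\end{proof}

\section{The converse of the Akcoglu--Sucheston theorem}\label{sec:lattice}

Positive systems cannot exploit cancellation. We obtain them from an optimal change of density, of the kind familiar from the Pietsch and Maurey factorization theorems. The vectors $v_k$ come from the contact points of the optimal density.

\begin{proposition}\label{prop:positive}
Let $X$ be a reflexive Banach lattice such that $X^*$ satisfies no lower $p'$-estimate. Then $(X,p)$ has a positive $\eta$-system for every $\eta\in(0,1]$.
\end{proposition}

\begin{proof}
Put $r:=p'$. Choose non-zero positive $x_1^*,\dots,x_d^*\in X^*$ with
\begin{equation}\label{eq:nolower}
	\Big\|\sum_ix_i^*\Big\|\le\eta\Big(\sum_i\|x_i^*\|^r\Big)^{1/r},
\end{equation}
and let $Lc:=\sum_ic_ix_i^*$ for $c\in\bbK^d$. For $w\in\bbR_+^d$ put $g(w):=\|Lw^{1/r}\|^r$, with powers taken coordinatewise, and
\[
	\hat g(w):=\sup\Big\{\sum_{k=1}^Kg(w_k):\ K\in\bbN,\ w_k\in\bbR^d_+,\ \sum_{k=1}^Kw_k=w\Big\}.
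\]
The function $g$ is continuous and positively homogeneous. Over the standard simplex, $\hat g$ is therefore the upper boundary of the convex hull of the graph of $g$. This hull is compact, so the supremum is finite and attained.

The function $\hat g$ is concave and positively homogeneous. A supporting hyperplane at the interior point $\one$ gives $\mu\in\bbR^d$ with $\hat g(w)\le\sum_i\mu_iw_i$ on $\bbR_+^d$ and $\hat g(\one)=\sum_i\mu_i$. In particular $\mu_i\ge\|x_i^*\|^r>0$. After multiplying all $x_i^*$ by a common factor, $\mu$ is a probability measure on $\Delta:=\{1,\dots,d\}$. From $|Lc|\le L|c|$ and \eqref{eq:nolower} we obtain
\begin{equation}\label{eq:L}
	\|Lc\|\le\|c\|_r,\qquad\|Lc\|\le\eta\|c\|_\infty .
\end{equation}
Define $D\colon X\to L^p(\Delta)$ by $Dx:=(\langle x,x_i^*\rangle/\mu_i)_i$. This operator is positive and $D^*=L$, so it satisfies Definition~\ref{def:system}(a).

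Write an optimal decomposition of $\one$ as $\one=\sum_ku_k^r$ with non-zero $u_k\ge0$. Then $\sum_k\|Lu_k\|^r=1=\sum_k\|u_k\|_r^r$, and \eqref{eq:L} forces $\|Lu_k\|=\|u_k\|_r$ for every $k$. By reflexivity there are positive $v_k\in X$ with
\[
	\|v_k\|=\|u_k\|_r^{r-1},\qquad\langle Dv_k,u_k\rangle=\langle v_k,Lu_k\rangle=\|u_k\|_r^r .
\]
Since $\|Dv_k\|_p\le\|u_k\|_r^{r-1}$, equality holds in H\"older's inequality, and hence $Dv_k=u_k^{r-1}$. As $(r-1)p=r$, we get $\sum_k(Dv_k)^p=\one$ and $\sum_k\|v_k\|^p=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
In both parts, $X$ is reflexive and the hypothesis also holds for $(X^*,p')$, by Remark~\ref{rem:general}(a). In particular, all bands in $X$ and $X^*$ are projection bands.

(a) By Proposition~\ref{prop:positive} and Theorem~\ref{thm:construction}(b), $X^*$ satisfies a lower $p'$-estimate and $X$ satisfies a lower $p$-estimate. So $X$ satisfies both an upper and a lower $p$-estimate.

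The rest is a standard renorming. Order the finite decompositions $\pi$ of $\Id_X$ into disjoint band projections by refinement, and take an ultrafilter that contains all tails of this directed set. The limit of $(\sum_{P\in\pi}\|Px\|^p)^{1/p}$ along the ultrafilter is an equivalent lattice norm whose $p$-th power is additive on disjoint vectors. By Kakutani's theorem \cite[Theorem~1.b.2]{LT}, $X$ with this norm is an $L^p$-space.

(b) We may assume that $X$ is infinite dimensional. By duality it suffices to show that $\sigma\le p'$, where $\sigma$ is the infimum of all $r$ for which $X^*$ satisfies a lower $r$-estimate. By Krivine's theorem for lattices \cite{Kri,Sch}, for all $K$ and $\eta$ there are disjoint positive $\zeta_1,\dots,\zeta_K\in X^*$ with
\[
	(1+\eta)^{-1}\|c\|_{\ell^\sigma}\le\Big\|\sum_kc_k\zeta_k\Big\|\le\|c\|_{\ell^\sigma}\qquad(c\in\bbK^K).
\]
If $\sigma>p'$, then \eqref{eq:biorthogonal} holds for large $K$. Compose a positive norming functional of $\zeta_k$ with the projection onto the band generated by $\zeta_k$, and divide by $\|\zeta_k\|$. This gives positive biorthogonal vectors $\theta_k\in X^{**}=X$ with $\|\theta_k\|\le1+\eta$. Now Lemma~\ref{lem:biorthogonal} and Theorem~\ref{thm:construction}(a) contradict the hypothesis.
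\end{proof}

\section{Ultra-stable classes}\label{sec:classes}

Under the hypotheses of Theorem~\ref{thm:classes} one can dilate repeatedly. We first show that this forces strict convexity. The statement is akin to Finet's theorem that super-reflexive almost transitive spaces are uniformly convex \cite{Fin}.

\begin{lemma}\label{lem:strict}
Under the hypotheses of either part of Theorem~\ref{thm:classes}, every $X\in\calX$ is strictly convex.
\end{lemma}

\begin{proof}
We use the following property.
\begin{enumerate}
	\item[$(*)$] For $W\in\calX$ and unit vectors $z,x\in W$ there are $Y\in\calX$, linear isometries $J,V\colon W\to Y$ and a contraction $Q\colon Y\to W$ with $QJ=\Id$ and $QVz=x$.
\end{enumerate}
In case (a), dilate a rank one contraction that maps $z$ to $x$ and put $V:=UJ$. In case (b), $W$ is order complete. So for every $w\in W$ there is an invertible isometry $M_w$ with $M_w|w|=w$, namely multiplication by the sign of $w$, extended by the identity on the disjoint complement of $w$. Dilate a positive rank one contraction that maps $|z|$ to $|x|$. Then the operators $JM_x^{-1}$, $UJM_z^{-1}$ and $M_xQ$ satisfy $(*)$.

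Suppose that $x_0,x_1\in X$ are unit vectors with $\|x_0+x_1\|=2$ and $\eps:=\|x_0-x_1\|>0$. We say that every unit vector has \emph{depth} $0$. A unit vector has depth $k+1$ if it is the midpoint of two unit vectors of depth $k$ whose distance is at least $\eps$. Linear isometries map vectors of depth $k$ to vectors of depth $k$.

For each $k$ we construct a space $X_k\in\calX$, a vector $z\in X_k$ of depth $k$ and contractions $j\colon X\to X_k$ and $P\colon X_k\to X$ with $Pj=\Id$. We start with $X_0:=X$. Given the data for $k$, apply $(*)$ to $z$ and $jx_0$ to obtain $Y,J,V,Q$. Then apply $(*)$ to $Jz$ and $Jjx_1$ to obtain $Y',J',V',Q'$. Put
\[
	X_{k+1}:=Y',\quad j':=J'Jj,\quad P':=PQQ',\quad z_0:=J'Vz,\quad z_1:=V'Jz .
\]
Then $P'j'=\Id$, both $z_i$ have depth $k$, and $P'z_i=x_i$. It follows that $\|z_0-z_1\|\ge\eps$ and $\|z_0+z_1\|=2$. So $(z_0+z_1)/2$ has depth $k+1$.

The ultraproduct of the $X_k$ along a free ultrafilter thus contains a bounded infinite $\eps$-separated dyadic tree. No reflexive space contains such a tree \cite{Jam}, which contradicts the assumptions on $\calX$.
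\end{proof}

The remaining argument concerns the vectors at which an operator attains its norm. Linearity of this set characterizes Euclidean spaces in \cite{SP}, and it is derived from the existence of a dilation of the form $X\oplus_2L$ in \cite{JPR}.

\begin{lemma}\label{lem:attain}
Let $X$ be reflexive and let $\pi\colon X\to F$ be the quotient map onto a two dimensional quotient space. Let $S\colon F\to X$ have norm one and attain its norm at two linearly independent vectors. If $S\pi$ has a dilation to a strictly convex space, then $S$ is an isometry.
\end{lemma}

\begin{proof}
Put $T:=S\pi$. If $\|Tx\|=\|x\|$, then $UJx$ and $JTx$ have norm $\|x\|$, and $Q$ maps their midpoint to $Tx$. Strict convexity gives $UJx=JTx$. Conversely, this equality implies $\|Tx\|=\|x\|$. Hence $X_1:=\{x:\|Tx\|=\|x\|\}$ is a linear subspace.

By reflexivity, every vector in $F$ has a preimage of the same norm. So $\pi(X_1)$ contains two independent vectors and equals $F$. Finally, $\|x\|=\|S\pi x\|\le\|\pi x\|\le\|x\|$ for $x\in X_1$.
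\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
By Lemma~\ref{lem:strict}, all members of $\calX$ are strictly convex.

(a) Let $X\in\calX$ be non-zero, and dilate its zero operator to a space $Y\in\calX$. If $Y$ were finite dimensional, $\Id_Y$ would be a polynomial in $U$ without constant term, and we would get $\Id_X=QJ=0$. Since $X$ embeds isometrically into $Y$, we may thus assume that $X$ itself is infinite dimensional.

Fix a two dimensional quotient $F$ of $X$, and let $E\subseteq X$ be any two dimensional subspace. Among all contractions $F\to E$ choose $S$ with maximal $|\det S|$, relative to fixed bases. Then $\|S\|=1$. Suppose that $S$ attains its norm on one line only. Let $P$ be a projection of $F$ onto this line and put
\[
	S_\eps:=S\big((1-\eps)P+(1+2\eps)(\Id-P)\big).
\]
For unit vectors $c$ we have $\|S_\eps c\|\le(1-\eps)\|Sc\|+3\eps\|c-Pc\|$. This is at most $1$ if $\|c-Pc\|\le1/3$. On the remaining unit vectors, $\|Sc\|$ is bounded away from $1$ by compactness. So $S_\eps$ is a contraction for small $\eps>0$. This contradicts maximality, since $(1-\eps)(1+2\eps)>1$.

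By Lemma~\ref{lem:attain}, $S$ is an isometry. Thus all two dimensional subspaces of $X$ are isometric to $F$. By Dvoretzky's theorem \cite[Chapter~19]{DJT}, $X$ has two dimensional subspaces that are arbitrarily close to Euclidean. Hence $F$ is Euclidean and $X$ satisfies the parallelogram law.

(b) Fix disjoint positive unit vectors $x_1^*,x_2^*\in X^*$. Let $\pi x:=(\langle x,x_1^*\rangle,\langle x,x_2^*\rangle)$ and give $F=\bbK^2$ the quotient norm. This norm depends only on the moduli of the coordinates, and both coordinate vectors have norm one, because the dual norm has these properties.

Given disjoint positive unit vectors $x_1,x_2\in X$, put $Sc:=c_1x_1+c_2x_2$. Then $S\pi$ is positive. If $\|S\|=1$, the norm is attained at both coordinate vectors. Otherwise it is attained at some $(c_1,c_2)$ with $c_1c_2\ne0$, and hence also at $(c_1,-c_2)$. By Lemma~\ref{lem:attain}, $S/\|S\|$ is an isometry, and then $\|S\|=1$.

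Consequently $\|x+y\|=\|(\|x\|,\|y\|)\|_F$ for all disjoint $x,y\in X$. By Bohnenblust's theorem \cite[Theorem~1.b.7]{LT}, a Banach lattice of dimension at least three with such a formula is an $L^r$-space with $1\le r<\infty$ or an abstract $M$-space. Strict convexity leaves only the $L^r$-spaces with $1<r<\infty$.
\end{proof}

\section{Application to \texorpdfstring{$L^p(L^q)$}{Lp(Lq)}-spaces}\label{sec:mixed}

In this section $L^p$ and $L^q$ are taken over $[0,1]$. For $f\in L^p(L^q)$ let $|f|_q\in L^p$ denote the function $u\mapsto\|f(u)\|_q$. A loose dilation of a semigroup $(T(t))_{t\ge0}$ is a representation $T(t)=QU(t)J$ with bounded operators $J$, $Q$ and a bounded group $(U(t))_{t\in\bbR}$.

\begin{theorem}\label{thm:mixed}
Let $p,q\in(1,\infty)$ be distinct.
\begin{enumerate}
	\item[(a)] On $L^p(L^q)$ there are a positive contraction and a $C_0$-semigroup of positive contractions that have no loose dilation to any super-reflexive space.
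	\item[(b)] An operator $T$ lies in the weak operator closure $\mathcal C$ of the convex hull of the positive invertible isometries of $L^p(L^q)$ if and only if $T$ is positive and there is a positive contraction $S$ on $L^p$ with
	\begin{equation}\label{eq:dominated}
		|Tf|_q\le S|f|_q\qquad\text{for all } f\in L^p(L^q).
	\end{equation}
\end{enumerate}
\end{theorem}

All elements of $\mathcal C$ dilate to super-reflexive spaces \cite[Theorem~6.1]{FG}, so by (a) the set $\mathcal C$ does not contain all positive contractions. Together with (b), this solves \cite[Open Problem~7.6]{FG}. Fackler \cite[Problem~7]{Fac} asked whether positive contraction semigroups on UMD lattices have dilations, or at least loose dilations, to UMD spaces. Since $L^p(L^q)$ is UMD and UMD spaces are super-reflexive, the answer is negative.

\begin{proof}
(a) The lattice $L^q$ satisfies no upper $r$-estimate for $r>q$ and no lower $r$-estimate for $r<q$. So Theorem~\ref{thm:lattice}(b) and Remark~\ref{rem:general}(b) give the required contraction $T$ on $Z:=L^p(L^q)$. The space $L^p([0,1);Z)$ is lattice isometric to $Z$, and
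\[
	(T(t)f)(u):=T^{\lfloor u+t\rfloor}f(u+t-\lfloor u+t\rfloor)
\]
defines a $C_0$-semigroup of positive contractions on it. We have $T(1)=\Id\otimes T$, so a loose dilation of the semigroup would give one of $T$.

(b) \emph{Necessity.} Inequality \eqref{eq:dominated} is equivalent to $|\langle Tf,g\rangle|\le\langle S|f|_q,|g|_{q'}\rangle$ for all $g\in L^{p'}(L^{q'})$. The positive contractions on $L^p$ form a convex set that is compact in the weak operator topology. Hence the operators described in (b) form a closed convex set, and it suffices to treat a positive invertible isometry $U$. The form of such isometries is known \cite{Sou,GR}; we include the short argument.

By \cite{Abr}, $U$ is a lattice isomorphism. For $a,b>0$ the number $(a^q+b^q)^{p/q}-a^p-b^p$ is non-zero and has the sign of $p-q$. So $|f|_q|g|_q=0$ if and only if $f$ and $g$ are disjoint and $\|f+g\|^p=\|f\|^p+\|g\|^p$. Therefore $U$ and $U^{-1}$ preserve the relation $|f|_q|g|_q=0$. The annihilators of subsets under this relation are exactly the bands $L^p(A;L^q)$ with $A\subseteq[0,1]$ measurable. Thus $U$ maps $L^p(A;L^q)$ onto $L^p(\varphi(A);L^q)$ for a Boolean automorphism $\varphi$ of the measurable sets modulo null sets. It follows that $\int_{\varphi(A)}|Uf|_q^p=\int_A|f|_q^p$ for all $A$. The positive isometry $S$ of $L^p$ induced by $\varphi$ and its Radon--Nikodym weight satisfies $\int_{\varphi(A)}|Sh|^p=\int_A|h|^p$. Hence $|Uf|_q=S|f|_q$.

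\emph{Sufficiency.} The set $\mathcal C$ is closed under products, since multiplication is bilinear and separately continuous. On $L^p$ and on $L^q$, the positive invertible isometries are dense among the positive contractions in the weak operator topology \cite[Theorem~2]{Grz}. So $\mathcal C$ contains $S\otimes\Id$ for every positive contraction $S$ on $L^p$. It also contains $f\mapsto R(\cdot)f(\cdot)$ for every step function $R$ whose values are positive contractions on $L^q$.

Let $T\ge0$ satisfy \eqref{eq:dominated}, and let $\bbE_n$ be the conditional expectation for the partition of $[0,1]$ into $n$ equal intervals. The operators $(\bbE_n\otimes\Id)T(\bbE_n\otimes\Id)$ converge strongly to $T$, so it suffices to show that they lie in $\mathcal C$. Each is given on $\ell^p_n(L^q)$ by a matrix $(T_{ij})$ of positive operators with $\|T_{ij}\|\le s_{ij}$, where $s=(s_{ij})$ is the matrix of the contraction $\bbE_nS\bbE_n$. Since $\mathcal C$ is closed, we may multiply both matrices by a factor slightly below one. We can then enlarge the entries of $s$ so that all $s_{ij}>0$ and $\|s\|=1$.

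Let $u\ge0$ be a unit vector in $\ell^p_n$ for which $w:=su$ has norm one. Equality in H\"older's inequality gives $s^{\mathsf T}w^{p-1}=u^{p-1}$, and all coordinates of $w$ and $u$ are strictly positive. The numbers
\[
	\alpha_{ij}:=\big(s_{ij}w_i^{p-1}/u_j^{p-1}\big)^{1/p},\qquad\beta_{ij}:=\big(s_{ij}u_j/w_i\big)^{1/p'}
\]
satisfy $\sum_i\alpha_{ij}^p=1$, $\sum_j\beta_{ij}^{p'}=1$ and $\alpha_{ij}\beta_{ij}=s_{ij}$. So $\alpha x:=(\alpha_{ij}x_j)_{i,j}$ and $\beta y:=(\sum_j\beta_{ij}y_{ij})_i$ define positive contractions between $\ell^p_n$ and $\ell^p_{n^2}$, and
\[
	(T_{ij})=(\beta\otimes\Id)\,\operatorname{diag}(T_{ij}/s_{ij})\,(\alpha\otimes\Id).
\]
Identify $\ell^p_n$ and $\ell^p_{n^2}$ with the ranges of $\bbE_n$ and $\bbE_{n^2}$. Then our operator is the product of $\beta\bbE_{n^2}\otimes\Id$, a step function multiplier and $\alpha\bbE_n\otimes\Id$. All three factors lie in $\mathcal C$.
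\end{proof}

\section{Renormings of Hilbert space}\label{sec:norm}

The hypothesis of Theorem~\ref{thm:hilbert} depends on the norm of $X$, whereas the conclusion does not. The next two results show that the conclusion cannot be made isometric and that the implication cannot be reversed for every equivalent norm.

\subsection*{Norms for which all contractions dilate}

\begin{proposition}\label{prop:two}
Let $X$ be $2$-uniformly convex and $2$-uniformly smooth, that is, for some $c,C>0$,
\begin{equation}\label{eq:two}
	c\|y\|^2\le\tfrac12\big(\|x+y\|^2+\|x-y\|^2\big)-\|x\|^2\le C\|y\|^2\qquad(x,y\in X).
\end{equation}
Then every contraction $T$ on $\ell^2(X)$ is contractive for an equivalent Hilbert norm. In particular, it has a loose dilation to a Hilbert space.
\end{proposition}

A non-Euclidean example is $\bbK^2$ with the norm $(\|x\|_{\ell^2}^2+\|x\|_{\ell^4}^2)^{1/2}$.

\begin{proof}
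Inequality \eqref{eq:two} passes to $Z:=\ell^2(X)$ and implies type $2$ and cotype $2$. By \cite{Kwa}, $Z$ carries an inner product $(\cdot|\cdot)$ that induces an equivalent norm. After changing $c$ and $C$, we may replace $\|y\|^2$ by $(y|y)$ in \eqref{eq:two}. Let $T^\dagger$ be the adjoint of $T$ and $\mathcal P$ the cone of positive semidefinite finite rank operators, both for this inner product.

For $\Sigma\in\mathcal P$ let $F(\Sigma):=\bbE\|G_\Sigma\|^2$. Here $G_\Sigma$ is a centred Gaussian vector with covariance $\Sigma$, circularly symmetric in the complex case, and the norm is the original one. Then, for $\Sigma,\Theta\in\mathcal P$,
\[
	F(T\Sigma T^\dagger)\le F(\Sigma),\qquad c\tr\Theta\le F(\Sigma+\Theta)-F(\Sigma)\le C\tr\Theta .
\]
On the real vector space $\mathcal P-\mathcal P$ define
\[
	\rho(V):=\inf\{C\tr\Theta_+-c\tr\Theta_-\},
\]
where the infimum is over all $\Theta_\pm,\Sigma\in\mathcal P$ with $V=\Theta_+-\Theta_-+T\Sigma T^\dagger-\Sigma$. For a representation of $V=0$ we have
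\[
	F(\Sigma)+c\tr\Theta_-\le F(\Sigma+\Theta_-)=F(T\Sigma T^\dagger+\Theta_+)\le F(\Sigma)+C\tr\Theta_+ .
\]
So $\rho(0)=0$. Adding representations of $V$ and $-V$ shows that $\rho$ is finite, and it is sublinear. The Hahn--Banach theorem gives a linear functional $\psi\le\rho$. On $\mathcal P$ it satisfies $c\tr\le\psi\le C\tr$ and $\psi(T\Sigma T^\dagger)\le\psi(\Sigma)$. Thus $x\mapsto\psi\big((\cdot|x)x\big)^{1/2}$ is the required Hilbert norm.
\end{proof}

\subsection*{Norms for which some contraction does not dilate}

The following operator has the triangular form of Foguel's power bounded operator that is not similar to a Hilbert space contraction \cite{Fog}. We allow $p=2$.

\begin{theorem}\label{thm:tree}
For every $\eps>0$ there is a positive operator $T$ on $\ell^p$ with $\sup_m\|T^m\|\le1+\eps$ that has no loose dilation to a super-reflexive space.
\end{theorem}

This operator is a positive contraction for the lattice norm $\sup_{m\geq0}\|T^m|x|\|$, which is $(1+\eps)$-equivalent to the norm of $\ell^p$. So both classical dilation theorems can be destroyed by arbitrarily small changes of the norm.

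\begin{proof}
Fix $n\ge2$. For a word $b\in\{1,\dots,n\}^n$ and $0\le j\le n$ put
\[
	\tau_j(b):=\sum_{i=1}^jb_i(n+1)^{n-i}.
\]
Then $0=\tau_0(b)<\dots<\tau_n(b)$ and $\tau_n(b)-\tau_j(b)<(n+1)^{n-j}$. For $j\ge1$, let $b^j$ be the word $b$ with its $j$-th letter replaced by a blank. It determines $j$ and $\tau_{j-1}(b)$. For the $n$ words $b$ with a given $b^j$, the intervals $[\tau_j(b),\tau_n(b)]$ are pairwise disjoint.

Consider the $\ell^p$-space with unit vectors $e(b,u)$ for integers $0\le u\le\tau_n(b)$, and $f(b^j,u)$ for integers $u\ge\tau_{j-1}(b)$. Let $V$ be the contraction that increases $u$ by one, with $Ve(b,\tau_n(b)):=0$. For $m\ge1$ define $\Gamma_me(b,u):=0$ and
\[
	\Gamma_mf(c,u):=\sum\big\{e(b,u+m):\ b^j=c,\ u<\tau_j(b)\le u+m\le\tau_n(b)\big\},
\]
where $j$ is the position of the blank in $c$. By the disjointness just noted, this sum has at most one term. A given vector $e(b,u+m)$ occurs for at most one $f(c,u)$, since $\tau_{j-1}(b)\le u<\tau_j(b)$ determines $j$. Hence $\|\Gamma_m\|\le1$.

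We have $\Gamma_1V^k\Gamma_1=0$ for $k\geq 0$ and $\sum_{k=0}^{m-1}V^{m-1-k}\Gamma_1V^k=\Gamma_m$. Therefore $(V+\eps\Gamma_1)^m=V^m+\eps\Gamma_m$. Let $T$ be the $\ell^p$-sum of the operators $V+\eps\Gamma_1$ over all $n$. It is positive and $\|T^m\|\le1+\eps$.

Suppose that $T$ has a loose dilation to $Y$. Working in the $n$-th summand, put for $1\le s,t\le n$
\[
	y_{s,b}:=U^{-\tau_{s-1}(b)}Jf(b^s,\tau_{s-1}(b)),\qquad y_{t,b}^*:=(QU^{\tau_t(b)})^*e^*(b,\tau_t(b)),
\]
where $e^*$ denotes a coordinate functional. These vectors are bounded independently of $n$. For $s\le t$ the formula for $T^m$ gives $\langle y_{s,b},y^*_{t,b}\rangle=\eps$.

For $s>t$, the vector $QU^{\tau_t(b)}y_{s,b}\in\ell^p$ does not depend on the letter $b_s$. As $b_s$ varies, $\langle y_{s,b},y^*_{t,b}\rangle$ runs through $n$ different coordinates of this vector. By H\"older's inequality, the average over all $b$ is $O(n^{-1/p})$. So $Y$ is not super-reflexive by Lemma~\ref{lem:triangular}.
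\end{proof}

\section{Outlook}\label{sec:outlook}

We do not know whether the positivity of the dilation can be dropped in Theorem~\ref{thm:lattice}(a). It can for $p=2$. In that case the vectors $(f_{t,a}(\lambda))_a$ have norm one in $\ell^2$, so \eqref{eq:V} and Grothendieck's inequality give \eqref{eq:backward}, up to a constant, for all operators $R$. For other $p$, part (b) of the theorem leaves only lattices whose upper and lower indices both equal $p$.

We also do not know exactly which equivalent norms on a Hilbert space $X$ make all contractions on $\ell^2(X)$ loosely dilate to super-reflexive spaces. In particular, it is open whether the sufficient condition \eqref{eq:two} is necessary.

\appendix

\section{An observation on super-reflexive spaces}

The following is an averaged form of the triangular criterion of James \cite{Jam}, which rests on Grothendieck's double limit condition.

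\begin{lemma}\label{lem:triangular}
Let $Y$ be a Banach space and let $C,\delta>0$. Suppose that for all large $n$ there are a non-empty finite set $I$ and vectors $y_{s,a}\in Y$ and $y^*_{t,a}\in Y^*$ of norm at most $C$, where $1\le s,t\le n$ and $a\in I$, such that the averages
\[
	m_{st}:=\frac1{|I|}\sum_{a\in I}\langle y_{s,a},y^*_{t,a}\rangle
\]
satisfy $|m_{st}|\ge2\delta$ for $s\le t$ and $|m_{st}|\le\delta$ for $s>t$. Then $Y$ is not super-reflexive.
\end{lemma}

\begin{proof}
The vectors $(|I|^{-1/2}y_{s,a})_a\in\ell^2(Y)$ and $(|I|^{-1/2}y^*_{t,a})_a\in\ell^2(Y)^*$ have norm at most $C$, and their pairings are the numbers $m_{st}$. In an ultrapower $W$ of $\ell^2(Y)$ we thus obtain bounded sequences $(w_s)$ in $W$ and $(w_t^*)$ in $W^*$ that satisfy the same inequalities for all $s,t\in\bbN$.

If $Y$ were super-reflexive, then $W$ would be reflexive. Along a free ultrafilter the two sequences would have weak limits $w$ and $w^*$, and both iterated limits of $\langle w_s,w_t^*\rangle$ would equal $\langle w,w^*\rangle$. But one of them has modulus at least $2\delta$ and the other has modulus at most $\delta$.
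\end{proof}

\end{document}
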